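\documentclass[a4paper,12pt]{article}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\stP}{\mathrm{P}}
\newcommand{\stE}{\mathrm{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\Bc}{\overline{B}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\inte}{int}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\title{Hitting distributions of non-symmetric $\alpha$-stable processes in $\RR^d$ via projections and Jacobi laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

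\begin{document}
\maketitle

\begin{abstract}
\noindent
We study first entrance into a ball, and first exit from it, for strictly stable processes $X$ in $\RR^d$ which need be neither isotropic nor symmetric. When the positivity parameter of $\theta\cdot X$ is an affine function of the unit vector $\theta$, we obtain the hitting distribution, the hitting probability and the killed potential measure explicitly; every moment is a finite sum. The formulas are built from the invariant laws of a non-reversible Jacobi diffusion on the ball, whose projections are all beta distributions. Conversely, among convex bodies and processes with a smooth positive L\'evy density, the law of entrance from infinity has this form only for ellipsoids and affine positivity parameters.
\end{abstract}

\section{Introduction}

Let $X=(X_t)_{t\ge0}$ be a L\'evy process in $\RR^d$, with law $\stP_x$ when started at $x$. Its characteristic exponent $\Psi$ is defined by $\stE_0e^{\iu\xi\cdot X_t}=e^{-t\Psi(\xi)}$, and $X$ is \emph{(strictly) $\alpha$-stable} if $\Psi(c\xi)=c^\alpha\Psi(\xi)$ for all $c>0$. We assume throughout that
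\[
0<\alpha<2,\qquad \alpha<d,\qquad \Re\Psi(\xi)>0\quad\text{for }\xi\ne0 .
\]
Then $X$ has transition densities $\mathsf p_t$ and is transient, with potential density $g=\int_0^\infty\mathsf p_t\,\dd t$. We call $X$ \emph{regular} if its L\'evy measure has a density which is smooth and strictly positive away from the origin. Regularity is assumed only where stated.

Write $B$ for the open unit ball, $\Sph$ for the unit sphere and $\dd\theta$ for surface measure (counting measure if $d=1$). For $\theta\in\Sph$, the projection $\theta\cdot X$ is a real stable process with positivity parameter $\rho(\theta)=\stP_0(\theta\cdot X_1>0)$. Zolotarev's parameterisation \cite{Zol} gives
\[
\Psi(\theta)=r(\theta)e^{-\iu\pi s(\theta)},\qquad r(\theta)=|\Psi(\theta)|,\qquad s(\theta)=\alpha\bigl(\rho(\theta)-\tfrac12\bigr).
\]
Here $r$ is even, $s$ is odd, both are continuous, and
\begin{equation}\label{range}
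|s(\theta)|<\tfrac12,\qquad |s(\theta)|\le\min(\alpha/2,\,1-\alpha/2).
\end{equation}
We say that $X$ has \emph{affine skewness} $b\in\RR^d$ if $s(\theta)=b\cdot\theta$, that is, if
\[
\rho(\theta)=\frac12+\frac{b\cdot\theta}{\alpha},\qquad\theta\in\Sph .
\]
This places no condition on $r$. It holds for every process when $d=1$, and for every symmetric process in any dimension. It also holds for an infinite-dimensional family of non-symmetric processes in each dimension $d\ge2$. Indeed, if $\alpha\ne1$ and $\Psi_0$ is the exponent of any regular symmetric process, then Lemma~\ref{perturb} shows that
\[
\Psi(\xi)=\Psi_0(\xi)\exp\bigl(-\iu\pi\,b\cdot\xi/|\xi|\bigr)
\]
is a stable exponent for all small $b$. For $\alpha=1$, the same lemma applies to $\Psi(\theta)=\pi(b\cdot\theta)(\cot(\pi b\cdot\theta)-\iu)$.

\medskip
The position at which an isotropic stable process first enters a ball was found by Blumenthal, Getoor and Ray \cite{BGR}, building on the work of Riesz \cite{Riesz}. In one dimension, the assumption of symmetry has since been removed. Port \cite{Port} dealt with one-sided jumps, Rogozin \cite{Rog} with exit from an interval, and Kyprianou, Pardo and Watson \cite{KPW} with entrance into an interval when there are jumps in both directions; see also \cite{PS,KP}.

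Much less is known in higher dimensions once isotropy is given up. For symmetric processes, the mean exit time from a ball is computed by Ryznar \cite{Ryz}, and Mora, Rondi, Scardia and Tolotti \cite{MRST} show that the equilibrium measure of an ellipsoid does not depend on the anisotropy. For non-symmetric processes, Juszczyszyn \cite{Jus} and Dipierro, Ros-Oton, Serra and Valdinoci \cite{DRSV} show that harmonic functions vanish at the boundary like a power of the distance whose exponent \emph{varies with the normal direction}. Thus the weights $(1-|x|^2)^a$, on which the symmetric formulas rest, are no longer available. We know of no non-symmetric process in dimension $d\ge2$ for which the hitting distribution of a ball, or even the mean exit time, has been computed.

In this paper we solve these problems for all processes with affine skewness, which unites the settings of \cite{BGR} and \cite{KPW} in the transient case. We decompose potentials into plane waves, as Willis \cite{Willis} did for elliptical cracks and as is done for even kernels in \cite{FMMRSV,MRST}. The isotropic form of the resulting polynomial identities is due to Dyda, Kuznetsov and Kwa\'snicki \cite{DKK}. The new ingredient, needed when $b\ne0$, is a replacement for the weights above. In each direction the one-dimensional problem calls for a different beta distribution. It turns out that these are the projections of a single probability measure exactly when the skewness is affine.

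\medskip\noindent
The results require some notation. For $\kappa>1/2$ and $|s|<\kappa$, put
\begin{align*}
\beta_{\kappa,s}(t)&=\frac{\Gamma(2\kappa)\,(1+t)^{\kappa+s-1}(1-t)^{\kappa-s-1}}{2^{2\kappa-1}\Gamma(\kappa+s)\Gamma(\kappa-s)},\qquad -1<t<1,\\
C(\kappa,s)&=\frac{\Gamma(2\kappa-1)\Gamma(2\kappa)}{2^{2\kappa-1}\Gamma(\kappa+s)\Gamma(\kappa-s)} .
\end{align*}
Let $R_n^{\kappa,s}$ be the monic Jacobi polynomials, orthogonal for the probability density $\beta_{\kappa,s}$. If $c\in\RR^d$ satisfies $|c|<\kappa$ and $|c|\le\kappa-\frac{d-1}2$, then Proposition~\ref{jacobi} provides a probability measure $\nu_{\kappa,c}$ on $\Bc$ whose projection in each direction $\theta$ has density $\beta_{\kappa,c\cdot\theta}$. We call it a \emph{Jacobi law}. Its characteristic function is
\[
\Phi_{\kappa,c}(\xi)=e^{-\iu|\xi|}\,{}_1F_1\bigl(\kappa+c\cdot\xi/|\xi|;\,2\kappa;\,2\iu|\xi|\bigr),\qquad \Phi_{\kappa,c}(0)=1 .
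\]

Suppose $X$ has affine skewness $b$. We take $\gamma=-\alpha$ for the entrance problem and $\gamma=\alpha$ for the exit problem, and set
\[
\kappa_n=n+\frac{d+1+\gamma}2,\qquad w_n(\theta)=\frac{r(\theta)^{\gamma/\alpha}\,C(\kappa_n,b\cdot\theta)}{2(2\pi)^{d-1}},\qquad n\ge0 .
\]
Let $(p_{n,j})_j$ be a basis of the real homogeneous polynomials of degree $n$ which is orthonormal in $L^2(\Sph,w_n\,\dd\theta)$; finding it is a finite Gram--Schmidt computation. Define distributions on $\Bc$ by
\[
\varphi^\pm_{n,j}=p_{n,j}(-\partial)\,\nu_{\kappa_n,\pm b},\qquad\text{so that}\qquad
\pair{\varphi^\pm_{n,j}}{f}=\int p_{n,j}(\partial)f\,\dd\nu_{\kappa_n,\pm b}.
\]
These Jacobi laws exist by \eqref{range}. Finally, with $\widehat u$ the Fourier transform of $u$, let $\|u\|_\gamma^2=\int|\xi|^\gamma|\widehat u(\xi)|^2\,\dd\xi$, and introduce the times
\[
\tau=\inf\{t>0:X_t\in\Bc\},\qquad\sigma=\inf\{t>0:X_t\notin B\}.
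\]

\begin{thm}\label{entrance}
Let $X$ have affine skewness $b$, and take $\gamma=-\alpha$. Then each $\varphi^\pm_{n,j}$ is a finite signed measure, the integrals $h_{n,j}(x)=\int g(y-x)\,\varphi^+_{n,j}(\dd y)$ converge absolutely, and for every $x\in\RR^d$,
\[
\stP_x(X_\tau\in\dd y,\ \tau<\infty)=\sum_{n\ge0}\sum_j h_{n,j}(x)\,\varphi^-_{n,j}(\dd y)
\]
in the following sense.
\begin{enumerate}[(i)]
\item The two sides agree on every polynomial. If its degree is $N$, only the terms with $n\le N$ contribute.
\item For every $\xi\in\RR^d$, with absolute convergence,
\[
\stE_x\bigl[e^{\iu\xi\cdot X_\tau};\tau<\infty\bigr]=\sum_{n\ge0}\sum_j h_{n,j}(x)\,p_{n,j}(\iu\xi)\,\Phi_{\kappa_n,-b}(\xi).
\]
\item If $g$ is bounded on a neighbourhood of $\Bc-x$, as it is when $X$ is regular and $|x|>1$, the series in $n$ converges in the norm $\|\cdot\|_{-\alpha}$.
\end{enumerate}
\end{thm}

\noindent
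For $d=1$, this is the expansion in Jacobi polynomials of the density in \cite[Theorem 1.1]{KPW}. The coefficients can be written without reference to $g$. Define $Q_n(s,t)=C(\kappa_n,s)R_n^{\kappa_0,-s}(t)/n!$ for $|t|<1$, and for $|t|>1$ define
\[
Q_n(s,t)=(\sgn t)^n\,\Gamma(d-\alpha+n)\,\frac{\sin\pi(\kappa_0+s\sgn t)}{\pi}\int_{-1}^1\frac{\beta_{\kappa_n,s}(u)}{|t-u|^{d-\alpha+n}}\,\dd u .
\]

\begin{prop}\label{coeff}
In the setting of Theorem~\ref{entrance}, suppose that $2|b|<3+\alpha-d$. Then, for $|x|>1$,
\[
h_{n,j}(x)=\frac1{2(2\pi)^{d-1}}\int_\Sph p_{n,j}(\theta)\,Q_n(b\cdot\theta,x\cdot\theta)\,\frac{\dd\theta}{r(\theta)} .
\]
\end{prop}

\noindent
The condition always holds for $d\le2$, and it holds for $d=3$ unless some projection of $X$ is monotone. Without it, the formula holds in the sense of distributions; see \eqref{ridge}.

The term $n=0$ gives the hitting probability and the law of entrance from infinity. For a regular process and a convex body $K$ (a compact convex set with non-empty interior), the law of the first position in $K$, conditioned on hitting $K$, converges as the starting point tends to infinity (Lemma~\ref{infinity}). We denote the limit by $H^K_\infty$.

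\begin{cor}\label{prob}
In the setting of Theorem~\ref{entrance},
\[
\stP_x(\tau<\infty)=\Bigl(\int_\Sph w_0\,\dd\theta\Bigr)^{-1}\int g(y-x)\,\nu_{\kappa_0,b}(\dd y).
\]
Under the conditions of Proposition~\ref{coeff}, this equals
\[
\int_\Sph Q_0(b\cdot\theta,x\cdot\theta)\,\frac{\dd\theta}{r(\theta)}\bigg/\int_\Sph C(\kappa_0,b\cdot\theta)\,\frac{\dd\theta}{r(\theta)} .
\]
If $X$ is regular, then $H^{\Bc}_\infty=\nu_{(d+1-\alpha)/2,\,-b}$.
\end{cor}

The potential of the process killed on leaving the ball has a parallel description. Let $Gf(x)=\stE_x\int_0^\sigma f(X_t)\,\dd t$.

\begin{thm}\label{exit}
Let $X$ have affine skewness $b$, and take $\gamma=\alpha$. Then each $\varphi^\pm_{n,j}$ is a bounded function, smooth in $B$, and
\[
Gf(x)=\sum_{n\ge0}\sum_j\varphi^-_{n,j}(x)\int_B\varphi^+_{n,j}(y)f(y)\,\dd y .
\]
For bounded Borel $f$ the series in $n$ converges in $\|\cdot\|_\alpha$. If $f$ is a polynomial, the sum is finite, and if $f(y)=e^{\iu\xi\cdot y}$, it converges uniformly; in both cases the identity holds at every $x\in B$. In particular,
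\begin{align*}
\stE_x\sigma&=\Bigl(\int_\Sph w_0\,\dd\theta\Bigr)^{-1}\frac{\nu_{\kappa_0,-b}(\dd x)}{\dd x},\\
\stE_xe^{\iu\xi\cdot X_\sigma}&=e^{\iu\xi\cdot x}-\Psi(\xi)\sum_{n\ge0}\sum_j\varphi^-_{n,j}(x)\,p_{n,j}(\iu\xi)\,\Phi_{\kappa_n,b}(\xi).
\end{align*}
\end{thm}

A linear change of variables carries these results to ellipsoids. The next theorem shows that neither the ellipsoid nor the affine condition can be dropped.

\begin{thm}\label{rigid}
Let $d\ge2$, let $X$ be regular and let $K$ be a convex body. The following are equivalent.
\begin{enumerate}[(i)]
\item $K=x_0+T\Bc$ for an invertible matrix $T$ such that $T^{-1}X$ has affine skewness.
\item For each $\theta\in\Sph$, the projection of $H^K_\infty$ in direction $\theta$, moved to $[-1,1]$ by the increasing affine map from $\{\theta\cdot y:y\in K\}$, has density proportional to
\[
(1+t)^{\frac{d-1}2-\alpha\rho(\theta)}(1-t)^{\frac{d-1}2-\alpha\rho(-\theta)} .
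\]
\end{enumerate}
If $\alpha\ne1$, they are also equivalent to the following.
\begin{enumerate}[(i)]\setcounter{enumi}{2}
\item $H^K_\infty$ is the same for all regular $\alpha$-stable processes which have the same function $\rho$ as $X$.
\end{enumerate}
\end{thm}

\noindent
This does not exclude closed formulas of some other kind when the skewness is not affine, but we have not found any. In that case we obtain only an explicit infinite linear system, by the classical method of Bessel series \cite{Tranter}. To state it, let $\omega_n=n+\frac{d-\alpha}2$. Let $(q_{n,j})_j$ be a basis of the homogeneous polynomials of degree $n$ which is orthonormal in $L^2(\Sph,\Re(1/\Psi)\,\dd\theta)$, and put
\begin{align*}
u_{n,j}&=\frac{\sqrt{2\omega_n(2\pi)^d}}{2^{\omega_n}\Gamma(\omega_n+1)}\;q_{n,j}(-\partial)\,\nu_{\omega_n+1/2,\,0},\\
A_{mk,nj}&=\frac4\pi\,\frac{\sqrt{\omega_m\omega_n}}{\omega_n^2-\omega_m^2}\int_\Sph q_{m,k}\,q_{n,j}\,\Im(1/\Psi)\,\dd\theta\quad(m\ne n),\qquad A_{nk,nj}=0 .
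\end{align*}

\begin{prop}\label{general}
Let $X$ be any regular process, and let $|x|>1$. Then $A$ is a bounded skew-symmetric operator on $\ell^2$, the row vector $a$ with entries $a_{n,j}=\pair{u_{n,j}}{g(\cdot-x)}$ is in $\ell^2$, and, in the norm $\|\cdot\|_{-\alpha}$,
\[
\stP_x(X_\tau\in\cdot\,,\ \tau<\infty)=\sum_{m,k}\bigl(a(I+A)^{-1}\bigr)_{m,k}\,u_{m,k}.
\]
\end{prop}

\medskip\noindent
The remaining sections are arranged as follows. Section~2 collects the potential theory which turns a Fourier identity into a hitting distribution. In Section~3 we construct the Jacobi laws. Section~4 shows that the potentials of their derivatives are polynomials in the ball, and Section~5 develops the resulting biorthogonal expansions. The statements above are proved in Section~6.

\section{Potentials and energy}

We use the convention $\widehat u(\xi)=\int e^{-\iu\xi\cdot y}u(\dd y)$. A \emph{symbol of order $\gamma>-d$} is a continuous function $M$ on $\RR^d\setminus\{0\}$, homogeneous of degree $\gamma$, with $M(-\xi)=\overline{M(\xi)}$ and $\Re M>0$. We write $M(D)u$ for the distribution with Fourier transform $M\widehat u$. For a convex body $K$, let $\HH_\gamma(K)$ be the space of real distributions $u$ supported in $K$ with $\|u\|_\gamma<\infty$. It is a Hilbert space when $|\gamma|<d$. The real bilinear form
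\[
\EE_M(\eta,u)=(2\pi)^{-d}\int M\,\widehat u\,\overline{\widehat\eta}\,\dd\xi=\EE_{\overline M}(u,\eta)
\]
is bounded on this space. Since $\Im M$ is odd, $\EE_M(u,u)$ is comparable to $\|u\|_\gamma^2$.

\begin{lem}\label{weak}
Let $u\in\HH_\gamma(K)$, and suppose that $M(D)u$ agrees in $\inte K$ with some $F\in C^\infty(\RR^d)$. Then $\EE_M(\eta,u)=\pair\eta F$ for all $\eta\in\HH_\gamma(K)$. In particular, $u=0$ if $F=0$.
\end{lem}

\begin{proof}
For $\eta\in C_c^\infty(\inte K)$ this is Parseval's identity. In general, assume $0\in\inte K$, push $\eta$ forward by $y\mapsto ty$ with $t<1$, and convolve with a mollifier $\chi_\delta$. For small $\delta$ the result lies in $C_c^\infty(\inte K)$, and its Fourier transform is $\widehat\eta(t\xi)\widehat\chi(\delta\xi)$. As $\delta\to0$ and then $t\to1$, it converges to $\eta$ in norm, and its pairing with $F$ converges to $\pair\eta F$. For the last claim take $\eta=u$.
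\end{proof}

The potential and co-potential of a finite measure $\mu$ are
\[
U\mu(x)=\int g(y-x)\,\mu(\dd y),\qquad U^*\mu(z)=\int g(z-y)\,\mu(\dd y).
\]
Their Fourier transforms are $\widehat\mu/\Psi$ and $\widehat\mu/\overline\Psi$. Since $\|\mathsf p_t\|_\infty=\mathrm{const}\cdot t^{-d/\alpha}$, the potential of a bounded integrable function is bounded.

For a closed set $L$, let $H^L_x$ be the (possibly defective) law of the position of $X$ at time $\inf\{t>0:X_t\in L\}$ under $\stP_x$. Let $H^{*L}_z$ be the same law for the dual process, with exponent $\overline\Psi$, started at $z$. Hunt's switching identity \cite[VI.1.16]{BG} states that, for all $x$ and $z$,
\begin{equation}\label{switch}
\int H^L_x(\dd y)\,g(z-y)=\int H^{*L}_z(\dd y)\,g(y-x).
\end{equation}
Both sides are at most $g(z-x)$, because $g$ is excessive. There is equality when $z\in\inte L$, since then $H_z^{*L}=\delta_z$.

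\begin{lem}\label{energy}
\begin{enumerate}[(i)]
\item Let $\mu$ be a finite measure such that $U\mu$ or $U^*\mu$ is at most $c_0$ within some positive distance of the support of $\mu$. Then $\|\mu\|_{-\alpha}^2\le\mathrm{const}\cdot c_0\,\mu(\RR^d)$.
\item Let $k$ be bounded and integrable. Then $\mu=\int k(z)H_z^{*L}\,\dd z$ is a finite signed measure on $L$, the function $U|\mu|$ is bounded, $\|\mu\|_{-\alpha}<\infty$, and $U\mu(x)=\int H^L_x(\dd y)\,Uk(y)$ for all $x$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $\mu_\delta=\mu*\chi_\delta$, with $\chi_\delta\ge0$. For small $\delta$,
\[
(2\pi)^{-d}\int\Re(1/\Psi)\,|\widehat\mu_\delta|^2\,\dd\xi=\int U\mu_\delta\,\dd\mu_\delta=\int U^*\mu_\delta\,\dd\mu_\delta\le c_0\,\mu(\RR^d),
\]
and Fatou's lemma applies. (ii) We may assume $k\ge0$. Integrating \eqref{switch} against $k(z)\,\dd z$ gives the formula for $U\mu$ and the bound $U\mu\le Uk$. Now use (i).
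\end{proof}

We next consider regular processes. If a homogeneous distribution is smooth away from the origin, then so is its Fourier transform \cite[Theorem 7.1.18]{Hor}. Hence a regular process has an exponent which is smooth away from the origin.

\begin{lem}\label{perturb}
Let $\Psi$ be the exponent of a regular process, and let $\Psi'$ be a symbol of order $\alpha$ which is smooth away from the origin. If $\alpha=1$, assume that $\Im\Psi$ and $\Im\Psi'$ are linear. If $\Psi'$ is close enough to $\Psi$ in $C^{d+2}(\Sph)$, then $\Psi'$ is the exponent of a regular $\alpha$-stable process.
\end{lem}

\begin{proof}
Away from the origin, $-(2\pi)^{-d}\widehat\Psi$ is the L\'evy density, and $-(2\pi)^{-d}\widehat{\Psi'}$ is real, smooth and homogeneous of degree $-d-\alpha$. Split $\Psi'-\Psi$ with a cutoff at the origin, and integrate by parts $d+2$ times in the outer piece. This bounds the difference of the two transforms on $\Sph$ by a multiple of $\|\Psi'-\Psi\|_{C^{d+2}(\Sph)}$. So the second transform is strictly positive, and it is even if $\alpha=1$. It is therefore the L\'evy density of a strictly stable exponent $\Psi''$; see \cite[\S14]{Sato}. The Fourier transform of $\Psi'-\Psi''$ is supported at the origin, so $\Psi'-\Psi''$ is a polynomial, homogeneous of degree $\alpha$. It vanishes if $\alpha\ne1$, and it is a drift term if $\alpha=1$.
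\end{proof}

For a regular process, $\mathsf p_1(y)=O(|y|^{-d-\alpha})$; see \cite{Wat}. Scaling and dominated convergence show that $g$ is continuous away from the origin. Being homogeneous with Fourier transform $1/\overline\Psi$, it is in fact smooth there. It is strictly positive, because $g\ge g*\mathsf p_1$ and $\mathsf p_1$ has full support.

\begin{lem}\label{infinity}
Let $X$ be regular and let $K$ be a convex body. As $|x|\to\infty$, the measure $H_x^K/H_x^K(K)$ converges weakly. The limit $H_\infty^K$ is the only probability measure in $\HH_{-\alpha}(K)$ whose co-potential is constant in $\inte K$, in the sense of distributions.
\end{lem}

\begin{proof}
Let $\mu_x=H_x^K/g(-x)$. By homogeneity, $g(z-x)/g(-x)\to1$ locally uniformly in $z$. By \eqref{switch}, $U^*\mu_x\le2$ near $K$ for large $|x|$, and $U^*\mu_x\to1$ uniformly in $\inte K$. Since $g$ is bounded below on bounded sets, the masses of the $\mu_x$ are bounded. By Lemma~\ref{energy}(i), so are their norms. Every weak limit point thus lies in $\HH_{-\alpha}(K)$ and has co-potential $1$ in $\inte K$. Lemma~\ref{weak} shows that there is only one such element. It is non-zero, and we normalise it.
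\end{proof}

\section{The Jacobi operator and its invariant law}

Consider the operator
\[
\JJ f(x)=\sum_{k,l=1}^d(\delta_{kl}-x_kx_l)\,\partial_k\partial_lf(x)+2(c-\kappa x)\cdot\nabla f(x),\qquad x\in\Bc .
\]
It generates one of the polynomial diffusions studied by Larsson and Pulido \cite{LP}. When $c=0$ and $\kappa>\frac{d-1}{2}$, the diffusion is reversible, with invariant density proportional to $(1-|x|^2)^{\kappa-(d+1)/2}$. When $c\ne0$ and $d\ge2$ it is not reversible, but each of its projections is still a one-dimensional Jacobi diffusion. We need only the invariant law, which can be constructed directly from the maximum principle.

\begin{prop}\label{jacobi}
Let $|c|<\kappa$ and $|c|\le\kappa-\frac{d-1}2$. There is a unique probability measure $\nu_{\kappa,c}$ on $\Bc$ whose projection in each direction $\theta$ has density $\beta_{\kappa,c\cdot\theta}$. It has a smooth density in $B$, and its characteristic function is $\Phi_{\kappa,c}$. The moments $m_k=\int(\xi\cdot y)^k\,\nu_{\kappa,c}(\dd y)$ satisfy
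\begin{equation}\label{moments}
(2\kappa+k)\,m_{k+1}=2(c\cdot\xi)\,m_k+k|\xi|^2m_{k-1},\qquad k\ge0 .
\end{equation}
\end{prop}

\begin{proof}
If $p$ is homogeneous of degree $n$, then $\JJ p=-n(n+2\kappa-1)p$ plus terms of lower degree. Hence every polynomial $f$ can be written as $f=\nu(f)+\JJ h$, with $h$ a polynomial and $\nu(f)$ a uniquely determined constant. The functional $\nu$ is linear, with $\nu(1)=1$ and $\nu(\JJ h)=0$.

Let $x$ be a point where $h$ attains its maximum over $\Bc$. We claim that $\JJ h(x)\le0$. This is clear if $x\in B$. If $|x|=1$, then $\nabla h(x)=\lambda x$ with $\lambda\ge0$. Differentiating twice along great circles gives $\nabla^2h(x)(v,v)\le\lambda$ for unit vectors $v\perp x$. Therefore
\[
\JJ h(x)\le\lambda\,(d-1+2c\cdot x-2\kappa)\le0 .
\]
It follows that $\nu(f)\ge f(x)\ge\min_{\Bc}f$. By the Weierstrass and Riesz theorems, $\nu$ is a probability measure on $\Bc$.

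For a function of $t=\theta\cdot x$ alone, $\JJ$ acts as $(1-t^2)\partial_t^2+2(c\cdot\theta-\kappa t)\partial_t$. Applying $\nu\circ\JJ=0$ to $t^{k+1}$ gives \eqref{moments}. The identity
\begin{equation}\label{pearson}
\bigl((1-t^2)\beta_{\kappa,s}\bigr)'=2(s-\kappa t)\,\beta_{\kappa,s}
\end{equation}
shows that the moments of $\beta_{\kappa,c\cdot\theta}$ obey the same recursion, which identifies the projections. They determine $\nu$, and Euler's integral for ${}_1F_1$ gives the characteristic function. Finally, $\nu(\JJ h)=0$ extends to smooth $h$ by approximation. Since $\JJ$ is elliptic in $B$, the measure $\nu$ is smooth there.
\end{proof}

We shall also use the bound
\begin{equation}\label{decay}
|\widehat\beta_{\kappa,s}(\lambda)|\le\mathrm{const}\cdot(1+|\lambda|)^{|s|-\kappa},
\end{equation}
which is uniform for $s$ in compact subsets of $(-\kappa,\kappa)$. For $\lambda\ge1$, it follows by moving the contour $[-1,1]$ to the two vertical rays below $\pm1$. These contribute at most a multiple of $\int_0^\infty e^{-\lambda v}v^{\kappa\mp s-1}|2+\iu v|^{\kappa\pm s-1}\,\dd v$. Negative $\lambda$ are covered by conjugation.

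\section{Potentials of the Jacobi laws}

\subsection{One dimension}

Identities of the following type are known \cite{EHR,MK}. The case $n=0$, $\kappa=1-\alpha/2$ corresponds to the limit $x\to\infty$ of the hitting distribution in \cite{KPW}. We need all orders $\kappa>1/2$, so we include a proof.

\begin{lem}\label{oned}
Let $\kappa>1/2$, $|s|<\kappa$ and $n\ge0$. Let $Q_n^{\kappa,s}$ be the distribution on $\RR$ with Fourier transform
\[
|\lambda|^{2\kappa-2}e^{\iu\pi s\sgn\lambda}\,(-\iu\lambda)^n\,\widehat\beta_{\kappa+n,s}(\lambda).
\]
Then $Q_n^{\kappa,s}=C(\kappa+n,s)\,R_n^{\kappa,-s}/n!$ on $(-1,1)$, and for $|t|>1$,
\[
Q_n^{\kappa,s}(t)=(\sgn t)^n\,\Gamma(2\kappa-1+n)\,\frac{\sin\pi(\kappa+s\sgn t)}\pi\int_{-1}^1\frac{\beta_{\kappa+n,s}(u)}{|t-u|^{2\kappa-1+n}}\,\dd u .
\]
\end{lem}

\begin{proof}
Away from $0$, the inverse Fourier transform of $|\lambda|^{2\kappa-2}e^{\iu\pi s\sgn\lambda}$ is
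\[
k_s(t)=\pi^{-1}\,\Gamma(2\kappa-1)\,\sin\pi(\kappa+s\sgn t)\;|t|^{1-2\kappa}.
\]
This gives the formula for $|t|>1$. When tested against a function in $C_c^\infty(-1,1)$, both sides of the other formula are analytic in $(\kappa,s)$. It is therefore enough to prove that formula in the range $\kappa+|s|<1$, where $k_s$ is positive and locally integrable and represents the inverse transform on all of $\RR$.

Take $n=0$ and fix $t\in(-1,1)$. The function
\[
F(z)=(z+1)^{\kappa+s-1}(z-1)^{\kappa-s-1}(z-t)^{1-2\kappa}
\]
is analytic off $[-1,1]$, has integrable singularities, and behaves like $1/z$ at infinity. Cauchy's theorem gives $\int_{-1}^1\Im F(u+\iu0)\,\dd u=-\pi$. On the other hand,
\[
\Im F(u+\iu0)=-\sin\pi\bigl(\kappa+s\sgn(t-u)\bigr)\,|F(u+\iu 0)| .
\]
Together these say that $k_s*\beta_{\kappa,s}(t)=C(\kappa,s)$. By analyticity, the case $n=0$ now holds for all admissible $(\kappa,s)$.

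For general $n$, comparison of Fourier transforms shows that the $n$th derivative of $Q_n^{\kappa,s}$ is $Q_0^{\kappa+n,s}$. So $Q_n^{\kappa,s}$ is a polynomial of degree $n$ on $(-1,1)$, with leading coefficient $C(\kappa+n,s)/n!$. Put $\psi_n^s=(-\partial)^n\beta_{\kappa+n,s}$. By Rodrigues' formula, this is a non-zero multiple of $\beta_{\kappa,s}R_n^{\kappa,s}$. In the range $\kappa+|s|<1$ we have $Q_n^{\kappa,s}=k_s*\psi_n^s$, and $k_s(-t)=k_{-s}(t)$. Hence, for $m<n$,
\[
\int Q_n^{\kappa,s}\,\psi_m^{-s}\,\dd t=\int Q_m^{\kappa,-s}\,\psi_n^s\,\dd t=0 .
\]
Fubini's theorem is justified here by the case $n=0$. Thus $Q_n^{\kappa,s}$ is orthogonal, with respect to $\beta_{\kappa,-s}$, to all polynomials of lower degree.
\end{proof}

\subsection{Higher dimensions}\label{setting}

For $f\in C_c^\infty(\RR^d)$, let $f_\theta$ be the density of the image of $f(y)\,\dd y$ under $y\mapsto\theta\cdot y$, so that $\widehat{f_\theta}(\lambda)=\widehat f(\lambda\theta)$. For any symbol $M$ and compactly supported $u$, polar coordinates give
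\begin{equation}\label{polar}
\pair{M(D)u}{f}=\frac1{2(2\pi)^{d-1}}\int_\Sph\pair{v_\theta}{f_\theta}\,\dd\theta,\qquad
\widehat{v_\theta}(\lambda)=|\lambda|^{d-1}M(\lambda\theta)\,\widehat u(\lambda\theta).
\end{equation}

From here to the end of Section~5, fix $\gamma\in\{-\alpha,\alpha\}$ and a symbol of the form
\[
M(\lambda\theta)=\lambda^\gamma\,\mathsf m(\theta)\,e^{\iu\pi c\cdot\theta},\qquad\lambda>0 .
\]
Here $\mathsf m$ is continuous, positive and even, $|c|<1/2$ and $|c|\le1+\gamma/2$. Define $\kappa_n$, $w_n$ and $p_{n,j}$ as in the introduction, with $\mathsf m$ and $c$ in place of $r^{\gamma/\alpha}$ and $b$. Note that $w_n$ is unchanged when $c$ changes sign. Put
\[
\varphi_{n,j}=p_{n,j}(-\partial)\,\nu_{\kappa_n,c},\qquad
P_{n,j}(x)=\frac1{n!}\int_\Sph p_{n,j}(\theta)\,R_n^{\kappa_0,-c\cdot\theta}(x\cdot\theta)\,w_n(\theta)\,\dd\theta .
\]
Each $P_{n,j}$ is a polynomial of degree at most $n$. Let $\varphi^*_{n,j}$ and $P^*_{n,j}$ be the same objects for the symbol $\overline M$, that is, for $-c$.

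\begin{prop}\label{poly}
We have $\varphi_{n,j}\in\HH_\gamma(\Bc)$, and $M(D)\varphi_{n,j}=P_{n,j}$ in $B$.
\end{prop}

\begin{proof}
By Proposition~\ref{jacobi},
\[
\widehat\varphi_{n,j}(\lambda\theta)=p_{n,j}(\theta)\,(-\iu\lambda)^n\,\widehat\beta_{\kappa_n,c\cdot\theta}(\lambda).
\]
Since $d-1+\gamma+2n=2\kappa_n-2$, the bound \eqref{decay} shows that the radial integrand in $\|\varphi_{n,j}\|_\gamma^2$ is $O(\lambda^{2|c|-2})$ at infinity. This is integrable because $|c|<1/2$. Next, for real $\lambda$,
\[
|\lambda|^{d-1}M(\lambda\theta)=\mathsf m(\theta)\,|\lambda|^{2\kappa_0-2}e^{\iu\pi(c\cdot\theta)\sgn\lambda}.
\]
So \eqref{polar} becomes
\begin{equation}\label{ridge}
\pair{M(D)\varphi_{n,j}}{f}=\frac1{2(2\pi)^{d-1}}\int_\Sph p_{n,j}(\theta)\,\mathsf m(\theta)\,\pair{Q_n^{\kappa_0,c\cdot\theta}}{f_\theta}\,\dd\theta .
\end{equation}
If $f$ is supported in $B$, then $f_\theta$ is supported in $(-1,1)$, and Lemma~\ref{oned} turns the right-hand side into $\pair{P_{n,j}}f$.
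\end{proof}

\section{Biorthogonal expansions}

We now expand test functions in the polynomials $P_{n,j}$, and elements of $\HH_\gamma(\Bc)$ in the distributions $\varphi_{n,j}$. Every statement remains true when starred and unstarred objects are exchanged.

\begin{prop}\label{biorth}
We have $\pair{\varphi^*_{m,k}}{P_{n,j}}=\delta_{mn}\delta_{kj}$. Moreover,
\begin{equation}\label{expand}
f=\sum_{n\ge0}\sum_j\pair{\varphi^*_{n,j}}{f}\,P_{n,j}
\end{equation}
for every polynomial $f$, the terms with $n>\deg f$ being zero. The expansion also holds for $f(x)=e^{\iu\xi\cdot x}$, absolutely and uniformly on $\Bc$.
\end{prop}

\begin{proof}
Write $R=R_n^{\kappa_0,-c\cdot\theta}$. The projections of $\nu_{\kappa_m,-c}$ are known, so
\[
\pair{\varphi^*_{m,k}}{P_{n,j}}=\frac1{n!}\int_\Sph p_{m,k}\,p_{n,j}\,w_n\Bigl(\int_{-1}^1R^{(m)}(t)\,\beta_{\kappa_m,-c\cdot\theta}(t)\,\dd t\Bigr)\dd\theta .
\]
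The inner integral is $0$ for $m>n$ and $n!$ for $m=n$. For $m<n$ it is $0$ by integration by parts, Rodrigues' formula and orthogonality. This proves biorthogonality. The $P_{n,j}$ with $n\le N$ are therefore linearly independent. By a dimension count they span the polynomials of degree at most $N$, and \eqref{expand} follows for polynomials.

The zeros of $R$ lie in $(-1,1)$, so $|R|\le2^n$ on $[-1,1]$. Bessel's inequality gives
\[
\sum_jP_{n,j}(x)^2\le(2^n/n!)^2\,|\Sph|\max w_n,\qquad x\in\Bc .
\]
Let $D_n$ be the dimension of the space of homogeneous polynomials of degree $n$. By rotation invariance, the reproducing kernel of this space in $L^2(\Sph,\dd\theta)$ equals $D_n/|\Sph|$ on the diagonal. Hence
\[
\sum_jp_{n,j}(\xi)^2=\sup\Bigl\{p(\xi)^2:\int_\Sph p^2w_n\,\dd\theta=1\Bigr\}\le\frac{D_n|\xi|^{2n}}{|\Sph|\min w_n},
\]
where the supremum is over that space. The ratio $\max w_n/\min w_n$ is bounded in $n$, since $\Gamma(\kappa+s)\Gamma(\kappa-s)/\Gamma(\kappa)^2\to1$ as $\kappa\to\infty$, uniformly for $|s|\le1/2$. Thus
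\begin{equation}\label{bound}
\sum_j|p_{n,j}(\xi)\,P_{n,j}(x)|\le\mathrm{const}\cdot D_n^{1/2}\,\frac{(2|\xi|)^n}{n!},\qquad x\in\Bc .
\end{equation}
Now apply \eqref{expand} to each term of the exponential series:
\[
\frac{(\iu\xi\cdot x)^k}{k!}=\sum_{n\le k}\sum_jp_{n,j}(\iu\xi)\,P_{n,j}(x)\int\frac{(\iu\xi\cdot y)^{k-n}}{(k-n)!}\,\nu_{\kappa_n,-c}(\dd y).
\]
As $D_n$ grows polynomially, \eqref{bound} shows that the sum over $k$, $n$ and $j$ converges absolutely and uniformly on $\Bc$. Summing over $k$ first completes the proof.
\end{proof}

Although $\EE_M$ is not symmetric, the partial sums of the dual expansion are Galerkin approximations for it. Their convergence follows by C\'ea's argument.

\begin{prop}\label{galerkin}
For every $u\in\HH_\gamma(\Bc)$, the sums $S_Nu=\sum_{n\le N}\sum_j\pair u{P^*_{n,j}}\,\varphi_{n,j}$ converge to $u$ in $\|\cdot\|_\gamma$.
\end{prop}

\begin{proof}
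Let $V_N$ be the span of the $\varphi_{n,j}$ with $n\le N$. By Proposition~\ref{biorth}, $u-S_Nu$ annihilates all polynomials of degree at most $N$. Proposition~\ref{poly} and Lemma~\ref{weak} then give $\EE_M(u-S_Nu,v)=0$ for all $v\in V_N$. For such $v$,
\[
\EE_M(u-S_Nu,u-S_Nu)=\EE_M(u-S_Nu,u-v),
\]
and so $\|u-S_Nu\|_\gamma\le\mathrm{const}\cdot\|u-v\|_\gamma$, with a constant independent of $N$.

It remains to see that $\bigcup_NV_N$ is dense. By the Lax--Milgram theorem, every continuous linear functional has the form $\EE_M(\eta,\cdot)$. If it vanishes on every $V_N$, then $\eta$ annihilates all polynomials. Since $\eta$ has compact support, $\eta=0$.
\end{proof}

\section{Proofs of main results}

For a process with affine skewness $b$, the setting of Section~\ref{setting} applies in two ways:
\[
\begin{array}{lllll}
\gamma=-\alpha: & M=1/\Psi, & c=b, & \varphi_{n,j}=\varphi^+_{n,j}, & \varphi^*_{n,j}=\varphi^-_{n,j};\\[2pt]
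\gamma=\alpha: & M=\Psi, & c=-b, & \varphi_{n,j}=\varphi^-_{n,j}, & \varphi^*_{n,j}=\varphi^+_{n,j}.
\end{array}
\]
In each case we first solve the first passage problem for the polynomials $P_{n,j}$, and then use \eqref{expand}. We abbreviate $H_x^{\Bc}$ to $H_x$.

\begin{proof}[Proof of Theorem~\ref{entrance}]
Choose $f\in C_c^\infty(\RR^d)$ equal to $P_{n,j}$ near $\Bc$, and let $k=\Psi(D)f$. Then $-k$ is the generator of $X$ applied to $f$, so $k$ is bounded and integrable. Dynkin's formula and transience give $Uk=f$. Lemma~\ref{energy}(ii), with $L=\Bc$, provides a finite signed measure $\mu\in\HH_{-\alpha}(\Bc)$ with $U|\mu|$ bounded and
\[
U\mu(x)=\stE_x\bigl[P_{n,j}(X_\tau);\tau<\infty\bigr],\qquad x\in\RR^d .
\]
In particular, $U\mu=P_{n,j}$ in $B$. By Proposition~\ref{poly} and Lemma~\ref{weak}, $\mu=\varphi^+_{n,j}$. Thus $\varphi^+_{n,j}$ is a finite signed measure, and
\begin{equation}\label{key}
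h_{n,j}(x)=\int P_{n,j}\,\dd H_x,\qquad x\in\RR^d .
\end{equation}
The same argument for the dual process shows that $\varphi^-_{n,j}$ is a finite signed measure.

Parts (i) and (ii) follow by integrating \eqref{expand} against $H_x$ and using \eqref{bound}. In part (iii), $U^*H_x\le g(\cdot-x)$ is bounded near $\Bc$, so $H_x\in\HH_{-\alpha}(\Bc)$ by Lemma~\ref{energy}(i). The starred form of Proposition~\ref{galerkin}, together with \eqref{key}, gives the claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{coeff}]
The hypothesis says that $\kappa_0+|b|<2$. Choose $\delta\in(0,1)$ with $\delta>\kappa_0+|b|-1$. The integral defining $Q_n(s,t)$ gives, uniformly in $|s|\le|b|$,
\begin{equation}\label{Qbound}
|Q_n(s,t)|\le\mathrm{const}\cdot\bigl(1+\bigl||t|-1\bigr|^{-\delta}\bigr).
\end{equation}
By Lemma~\ref{oned}, the distribution $Q_n^{\kappa_0,s}$ and the locally integrable function $Q_n(s,\cdot)$ differ by a distribution supported in $\{-1,1\}$. By \eqref{decay}, the Fourier transform of $Q_n^{\kappa_0,s}$ is $O(|\lambda|^{\kappa_0+|s|-2})$ at infinity. After multiplication by a smooth cutoff, both therefore have Fourier transforms which vanish at infinity. A non-zero combination of point masses and their derivatives does not have this property, so the difference is zero. Now \eqref{ridge} gives the required formula for almost every $x$.

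The right-hand side of that formula is continuous in $|x|>1$. This is clear for $d=1$. For $d\ge2$, the image of $\dd\theta$ under $\theta\mapsto x\cdot\theta$ has a density which is bounded near $\pm1$, locally uniformly in $x$, so \eqref{Qbound} gives uniform integrability. Finally, $h_{n,j}$ is a difference of bounded potentials, so $h_{n,j}(x)=\lim_{t\downarrow0}\stE_xh_{n,j}(X_t)$. Since $X_t$ has a density, the formula holds at every $|x|>1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{prob}]
Apply Theorem~\ref{entrance}(i) to the constant $1$. The single basis polynomial of degree $0$ has square $(\int w_0\,\dd\theta)^{-1}$, which gives the first formula. Proposition~\ref{coeff} gives the second. By the starred form of Proposition~\ref{poly}, the law $\nu_{\kappa_0,-b}$ lies in $\HH_{-\alpha}(\Bc)$ and has constant co-potential in $B$. Lemma~\ref{infinity} identifies it as $H_\infty^{\Bc}$.
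\end{proof}

\begin{proof}[Proof of Theorem~\ref{exit}]
Let $f$ be a bounded real Borel function on $B$, extended by zero. By the strong Markov property and Lemma~\ref{energy}(ii), with $L=\RR^d\setminus B$,
\[
Gf=Uf-U\mu ,
\]
where $\mu$ is a finite signed measure carried by $L$, with $\|\mu\|_{-\alpha}<\infty$. The function $Gf$ is bounded and vanishes outside $\Bc$, and its Fourier transform is $(\widehat f-\widehat\mu)/\Psi$. Hence $Gf\in\HH_\alpha(\Bc)$, and $\Psi(D)Gf=f$ in $B$. Taking $f=P_{n,j}$, we deduce from Proposition~\ref{poly} and Lemma~\ref{weak} that
\begin{equation}\label{green}
GP_{n,j}=\varphi^-_{n,j}
\end{equation}
almost everywhere. So $\varphi^-_{n,j}$ is a bounded function, and it is smooth in $B$ by Proposition~\ref{jacobi}. For $x\in B$ we have $Gf(x)=\lim_{t\downarrow0}\stE_x[Gf(X_t);t<\sigma]$. Since $X_t$ has a density, \eqref{green} holds at every point of $B$.

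Integrating \eqref{expand} against the finite measure $G(x,\dd y)$ now gives the statements for polynomials and exponentials. The formula for $\stE_x\sigma$ is the case $f=1$. The formula for $X_\sigma$ follows from Dynkin's identity
\[
\stE_xe^{\iu\xi\cdot X_\sigma}=e^{\iu\xi\cdot x}-\Psi(\xi)\,G(e^{\iu\xi\cdot{}})(x).
\]

For the dual process, \eqref{green} reads $G^*P^*_{n,j}=\varphi^+_{n,j}$. By \eqref{switch}, $G^*$ is the adjoint of $G$. Hence $\pair{Gf}{P^*_{n,j}}=\pair{\varphi^+_{n,j}}f$ for bounded $f$, and Proposition~\ref{galerkin} gives convergence in $\|\cdot\|_\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rigid}]
Write $\kappa=(d+1-\alpha)/2$ and $H=H^K_\infty$. The density in (ii) is $\beta_{\kappa,-s(\theta)}$.

\emph{(i) implies (ii) and (iii).} Apply Corollary~\ref{prob} to $T^{-1}X$. With $\theta'=T^{\mathsf T}\theta/|T^{\mathsf T}\theta|$, the process $\theta\cdot X$ is a positive multiple of $\theta'\cdot T^{-1}X$, and so has the same positivity parameter. This gives (ii). Condition (i) involves only $K$ and $\rho$, and (ii) determines $H$, so (iii) follows as well.

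\emph{(ii) implies (i).} Translate $K$ so that $H$ has mean zero, and let $Y$ have law $H$. For $\xi\ne0$, let $\ell(\xi)$ be half the length of $\{\xi\cdot y:y\in K\}$, and put
\[
\Lambda(\xi)=-\ell(\xi)\,s(\xi/|\xi|)/\kappa,\qquad V=\ell^2-\Lambda^2>0 .
\]
The mean of $\beta_{\kappa,s}$ is $s/\kappa$. So (ii) says that $\xi\cdot Y=\ell W-\Lambda$, where $W$ has density $\beta_{\kappa,-s(\xi/|\xi|)}$. In particular, the support function of $K$ is $\ell-\Lambda$.

The moments $m_k(\xi)=\stE(\xi\cdot Y)^k$ are homogeneous polynomials in $\xi$. Integrate \eqref{pearson} against $(\ell t-\Lambda)^k$, and use
\[
\ell^2(1-W^2)=V-2\Lambda\,(\xi\cdot Y)-(\xi\cdot Y)^2 .
\]
This gives $(2\kappa+k)m_{k+1}=k(Vm_{k-1}-2\Lambda m_k)$. As $m_1=0$, the cases $k=1,2,3$ read
\[
V=(2\kappa+1)m_2,\qquad 2\Lambda m_2=-(\kappa+1)m_3,\qquad 6\Lambda m_3=3Vm_2-(2\kappa+3)m_4 .
\]
The first identity shows that $V$ and $m_2$ are positive definite quadratic forms. The other two show that $m_2$ divides $m_3^2$ in $\RR[\xi]$. Since $d\ge2$, a positive definite quadratic form has no real linear factor, so $m_2$ is prime. It therefore divides $m_3$, and $\Lambda$ is linear.

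Consequently $\ell^2=V+\Lambda^2$ is a positive definite quadratic form, say $\ell(\xi)=|T^{\mathsf T}\xi|$. The support function shows that $K$ is a translate of $T\Bc$. For $T^{-1}X$, the function $s$ takes the value $-\kappa\Lambda((T^{\mathsf T})^{-1}\theta)$ at $\theta\in\Sph$, and this is linear in $\theta$.

\emph{(iii) implies (ii), when $\alpha\ne1$.} Let $a$ be a smooth even real function on $\Sph$. By Lemma~\ref{perturb}, for small $\varepsilon$ the symbol $\Psi(\xi)/(1+\varepsilon a(\xi/|\xi|))$ is the exponent of a regular process. It has the same argument as $\Psi$, and hence the same $\rho$. By (iii) and Lemma~\ref{infinity}, the co-potential of $H$ is constant in $\inte K$ for each of these processes. Let $f\in C_c^\infty(\inte K)$ have integral zero. Taking the coefficient of $\varepsilon$ in \eqref{polar}, we find
\[
\int_\Sph\frac{a(\theta)}{r(\theta)}\,\pair{v_\theta}{f_\theta}\,\dd\theta=0,\qquad
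\widehat{v_\theta}(\lambda)=|\lambda|^{2\kappa-2}e^{-\iu\pi s(\theta)\sgn\lambda}\,\widehat H(\lambda\theta).
\]
The function $\theta\mapsto\pair{v_\theta}{f_\theta}$ is continuous and even, and $a$ is arbitrary, so this function vanishes identically.

Fix $\theta$, and let $I=\{\theta\cdot y:y\in K\}$. A test function of integral zero, supported close enough to a given interior point of $I$, equals $f_\theta$ for some $f$ as above: multiply it by a bump function in the variables orthogonal to $\theta$. Hence $v_\theta$ is constant in $\inte I$.

Since $\|H\|_{-\alpha}<\infty$, the projection of $H$ lies in the one-dimensional space $\HH_{2\kappa-2}(I)$ for almost every $\theta$. By \eqref{decay}, so does the law $\beta_{\kappa,-s(\theta)}$ transported to $I$. Let $\eta$ be their difference, and let $M(\lambda)=|\lambda|^{2\kappa-2}e^{-\iu\pi s(\theta)\sgn\lambda}$. This is a symbol by \eqref{range}. By the preceding paragraph and Lemma~\ref{oned}, $M(D)\eta$ is constant in $\inte I$. As $\eta$ has total mass zero, Lemma~\ref{weak} gives $\EE_M(\eta,\eta)=0$, and so $\eta=0$. Both laws depend continuously on $\theta$, so (ii) holds for all $\theta$.
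\end{proof}

\begin{proof}[Proof of Proposition~\ref{general}]
By Proposition~\ref{galerkin}, applied to the symbol $\Re(1/\Psi)$ with $c=0$, the $u_{n,j}$ span a dense subspace of $\HH_{-\alpha}(\Bc)$. Poisson's integral for the Bessel function gives
\[
\widehat u_{n,j}(\lambda\theta)=(-\iu)^n\sqrt{2\omega_n(2\pi)^d}\;q_{n,j}(\theta)\,\lambda^{(\alpha-d)/2}J_{\omega_n}(\lambda),\qquad\lambda>0 .
\]
Writing $\EE$ for $\EE_{1/\Psi}$, we obtain
\[
\EE(u_{m,k},u_{n,j})=2\sqrt{\omega_m\omega_n}\;\iu^{m-n}\int_\Sph\frac{q_{m,k}\,q_{n,j}}{\Psi}\,\dd\theta\int_0^\infty J_{\omega_m}(\lambda)J_{\omega_n}(\lambda)\,\frac{\dd\lambda}\lambda .
\]
By \cite[6.574.2]{GR}, the last integral is $1/(2\omega_n)$ if $m=n$, and otherwise it is
\[
\frac{2\sin(\pi(n-m)/2)}{\pi(\omega_n^2-\omega_m^2)} .
\]
Since $\Re(1/\Psi)$ is even and $\Im(1/\Psi)$ is odd, the matrix of $\EE$ is $I+A$. As $A$ is skew-symmetric, the $u_{n,j}$ form an orthonormal basis for the symmetric part of $\EE$, which is an equivalent inner product. So $A$ is bounded, and $I+A$ is invertible.

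By \eqref{switch} and Lemma~\ref{energy}(i), $H_x\in\HH_{-\alpha}(\Bc)$. Thus $H_x=\sum y_{m,k}u_{m,k}$ for some $y\in\ell^2$. Also $U^*H_x=g(\cdot-x)$ in $B$, and this function is smooth near $\Bc$. Lemma~\ref{weak} gives $\EE(H_x,u_{n,j})=a_{n,j}$, which is to say that $y(I+A)=a$.
\end{proof}

\end{document}
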